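\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\halts}{{\downarrow}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\rt}{\mathsf{RT}^2_2}
\newcommand{\srt}{\mathsf{SRT}^2_2}
\newcommand{\rrt}{\mathsf{RRT}^2_2}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\cns}{\mathsf{CNS}}

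\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The jumps of solutions to stable Ramsey's theorem for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stable Ramsey's theorem for pairs amounts to finding an infinite subset of a $\Delta^0_2$ set or of its complement. We determine exactly what the Turing jumps of such subsets have to compute: they solve the Ramsey-type weak K\"onig's lemma relative to the halting set, and nothing more is needed. The same holds for $\Delta^0_{n+1}$ sets and $n$-th jumps. We deduce that there is a $\Delta^0_2$ set all of whose $\Delta^0_2$ solutions are high, which answers a question of Hirschfeldt, Jockusch, Kjos-Hanssen, Lempp and Slaman. We also build an $\omega$-model of stable Ramsey's theorem for pairs in which the rainbow Ramsey theorem for pairs fails. This answers a question of Patey, and strengthens the theorem of Monin and Patey separating Ramsey's theorem for pairs from its stable version.
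\end{abstract}

\maketitle

\section{Introduction}

A \emph{solution} to a set $A \subseteq \N$ is an infinite subset of $A$ or of its complement. When $A$ is $\Delta^0_2$, the limit lemma turns the search for a solution into the search for an infinite homogeneous set for a computable coloring $f : [\N]^2 \to 2$ which is \emph{stable}, meaning that $\lim_s f(x,s)$ exists for all $x$. Accordingly, a Turing ideal $\Ical$ is an $\omega$-model of stable Ramsey's theorem for pairs ($\srt$) if and only if it contains a solution to every $A \leq_T Z'$ with $Z \in \Ical$; see~\cite{HJKLS}. Ramsey's theorem for pairs ($\rt$) is the conjunction of $\srt$ and the cohesiveness principle ($\coh$), and both halves are studied through the jumps of their solutions. For $\coh$ there is an exact answer. By Jockusch and Stephan~\cite{JSt}, a degree solves every computable instance of $\coh$ if and only if its jump is of PA degree over~$\emptyset'$.

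For $\srt$, only bounds were known. The first jump control of Cholak, Jockusch and Slaman~\cite{CJS} shows that each PA degree over $\emptyset'$ computes the jump of a solution to any given $\Delta^0_2$ set. Patey~\cite[Section 4]{Pnd} extended this bound to the statement $\cns$, which asks for an infinite set on which a computably bounded $\Delta^0_2$ function is non-decreasing. The present paper starts from the question of how much of this oracle is really used for functions with two values. Downey, Hirschfeldt, Lempp and Solomon~\cite{DHLS} showed by a priority argument that $\emptyset'$ is not enough, and Monin and Patey~\cite{MPsrt} showed that a PA degree over $\emptyset'$ is not necessary. The latter theorem separated $\srt$ from $\rt$ on $\omega$-models, after Chong, Slaman and Yang~\cite{CSY} had done so with a non-standard model. To our knowledge, the following questions remained open.

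\begin{enumerate}
\item[(Q1)] Can a solution to a $\Delta^0_2$ set always be chosen $\Delta^0_2$ and low${}_2$, or at least $\Delta^0_2$ and non-high? (Hirschfeldt, Jockusch, Kjos-Hanssen, Lempp and Slaman~\cite[Section 1]{HJKLS}.)
\item[(Q2)] Can a $\Delta^0_2$ set force the jumps of all its solutions to compute a diagonally non-computable function relative to $\emptyset'$? (Patey~\cite[Section 2]{Popen}.)
\item[(Q3)] Does the rainbow Ramsey theorem for pairs ($\rrt$) fail in some $\omega$-model of $\srt$? (Patey~\cite[Section 2]{Prainbow}.)
\end{enumerate}

We give an exact characterization and answer the three questions. A set $S$ is \emph{homogeneous} for an infinite binary tree $T$ if some path through $T$ is constant on $S$. The Ramsey-type weak K\"onig's lemma ($\rwkl$) of Flood~\cite{Flood} states that every infinite binary tree has an infinite homogeneous set; it does not assert the existence of the path. The case $n = 1$ of our main theorem says that $\srt$ is related to $\rwkl$ as $\coh$ is related to weak K\"onig's lemma ($\wkl$), as far as jumps of solutions are concerned.

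\begin{theorem}\label{thm:main}
Let $Z$ be a set and $n \geq 1$.
\begin{enumerate}
\item[(a)] For every $A \leq_T Z^{(n)}$ there is an infinite binary tree $T \leq_T Z^{(n)}$ such that, whenever $S$ is infinite and homogeneous for $T$, some solution $G$ to $A$ satisfies $(G \oplus Z)^{(n)} \leq_T S \oplus Z^{(n)}$.
\item[(b)] For every infinite binary tree $T \leq_T Z^{(n)}$ there is a set $A \leq_T Z^{(n)}$ such that, whenever $H$ is a solution to $A$, the set $(H \oplus Z)^{(n)}$ computes an infinite set homogeneous for $T$.
\end{enumerate}
\end{theorem}

Write $J(e) = \Phi^{\emptyset'}_e(e)$, and call $g : \N \to \N$ \emph{2-dnc} if $g(e) \neq J(e)$ whenever $J(e)$ is defined. The next two theorems answer (Q1) negatively, and (Q2) and (Q3) positively.

\begin{theorem}\label{thm:high}
There is a $\Delta^0_2$ set $A$ such that the jump of every solution to $A$ computes a 2-dnc function. Every $\Delta^0_2$ solution to $A$ is high.
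\end{theorem}

\begin{theorem}\label{thm:model}
There is an $\omega$-model of $\srt \wedge \wkl$ which contains no 2-dnc function. In particular, it is not a model of $\rrt$.
\end{theorem}

Sections~\ref{sec:weak} and~\ref{sec:strong} prove the two parts of Theorem~\ref{thm:main} for $n = 1$, together with Theorem~\ref{thm:high}. They also give short new proofs of the main theorems of~\cite{MPsrt} and~\cite{DHLS}. Theorem~\ref{thm:model} is proved in Section~\ref{sec:dnc}, and the case $n > 1$ of Theorem~\ref{thm:main} in Section~\ref{sec:iter}.

\section{The weakness of stable colorings}\label{sec:weak}

We write $A^1 = A$ and $A^0 = \N \smallsetminus A$. Sets are identified with their characteristic functions, and a binary string $\sigma$ also stands for the finite set $\sigma^{-1}(1)$. Given a set $Y$, a \emph{$Y$-extension} of $\sigma$ is a string $\tau \succeq \sigma$ such that every $x \geq |\sigma|$ with $\tau(x) = 1$ belongs to $Y$. By convention, a computation which has a string $\sigma$ in its oracle converges only if its running time, its queries and its output are smaller than $|\sigma|$.

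A \emph{Scott ideal} is a Turing ideal containing a path through each of its infinite binary trees. A \emph{Scott code over $Z$} is a set $M = \bigoplus_i X_i$ such that $\Mcal = \{X_i : i \in \N\}$ is a Scott ideal containing $Z$, and each member of $\Mcal$ has infinitely many indices. Every set of PA degree over $Z$ computes a Scott code over $Z$ (see~\cite[Section VIII.2]{Simpson}). Hence, by the low basis theorem~\cite{JSo}, there is one with $M' \equiv_T Z'$. A class is \emph{$\Mcal$-closed} if it is $\Pi^0_1$ relative to a member of $\Mcal$. Such a class has a member in $\Mcal$ as soon as it is non-empty.

In the first jump control of~\cite{CJS}, divergence is forced by finding a set in $\Mcal$ which imitates $A$, and by restricting the reservoir to one of its two sides. The PA degree serves to choose an infinite side, once for each imitation. Our observation is that the imitations can be produced in advance, in such a way that almost all of them work for any given requirement. It is then enough to choose a side for infinitely many of them.

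Fix sets $A$ and $Z$ and a Scott code $M$ over $Z$. A \emph{guide} for $A$ is a pair $(I,c)$, where $I \subseteq \N$ and $c < 2$, such that
\begin{enumerate}
\item[(G1)] the set $Y_D = \bigcap_{i \in D} X_i^c$ is infinite for every finite $D \subseteq I$;
\item[(G2)] every $\Mcal$-closed class containing $A$ contains $X_i$ for some $i \in I$.
\end{enumerate}
A guide determines a variant of Mathias forcing. A \emph{condition} is a pair $(\sigma, D)$, where $\sigma \subseteq A^c$ is a string and $D \subseteq I$ is finite. A condition $(\tau, E)$ \emph{extends} $(\sigma, D)$ if $\tau$ is a $Y_D$-extension of $\sigma$ and $E \supseteq D$. We say that $(\sigma, D)$ \emph{decides $e$ positively} if $\Phi_e^{\sigma \oplus Z}(e)\halts$, and \emph{negatively} if no $Y_D$-extension $\tau$ of $\sigma$ satisfies $\Phi_e^{\tau \oplus Z}(e)\halts$. Decisions are inherited by extensions. If $G$ is the union of the stems of a decreasing sequence of conditions and is infinite, then every decision made along the sequence gives the correct value of $(G \oplus Z)'(e)$.

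\begin{lemma}\label{lem:guide}
Let $(I,c)$ be a guide for $A$ and let $(\sigma, D)$ be a condition. For every $e$, some extension decides $e$. Moreover, some extension has a stem with more elements than $\sigma$.
\end{lemma}
\begin{proof}
Let $\Qcal$ be the class of all $B$ such that no $(B^c \cap Y_D)$-extension $\tau$ of $\sigma$ satisfies $\Phi_e^{\tau \oplus Z}(e)\halts$. It is $\Pi^0_1$ relative to $Y_D \oplus Z \in \Mcal$. If $A \notin \Qcal$, as witnessed by $\tau$, then $(\tau, D)$ decides $e$ positively. If $A \in \Qcal$, then (G2) gives $i \in I$ with $X_i \in \Qcal$, and $(\sigma, D \cup \{i\})$ decides $e$ negatively.

By (G1), the $\Mcal$-closed class $\{B : B^c \cap Y_D \subseteq [0, |\sigma|)\}$ contains no $X_i$ with $i \in I$. By (G2), it does not contain $A$. So some $x \geq |\sigma|$ in $A^c \cap Y_D$ can be added to the stem.
\end{proof}

\begin{theorem}\label{thm:upper}
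For every $A \leq_T Z'$ there is an infinite binary tree $T \leq_T Z'$ such that, for every infinite set $S$ homogeneous for $T$, some solution $G$ to $A$ satisfies $(G \oplus Z)' \leq_T S \oplus Z'$.
\end{theorem}
\begin{proof}
Let $M$ be a Scott code over $Z$ with $M' \equiv_T Z'$. We first produce the imitations of $A$.

\begin{lemma}\label{lem:imitate}
There is a $Z'$-computable function $k \mapsto i(k)$ such that every $\Mcal$-closed class containing $A$ contains $X_{i(k)}$ for almost all $k$.
\end{lemma}
\begin{proof}
Let $U_j$ be the tree of all strings whose prefixes all have their codes in $X_j$. The classes $[U_j]$ are exactly the $\Mcal$-closed classes. The statements ``$X_i \in [U_j]$'' and ``$\bigcap_{j \in F} [U_j] \neq \emptyset$'', for $F$ finite, are uniformly $\Pi^0_1$ in $M$, so $Z'$ decides them.

Given $k$, let $F_k = \{j \leq k : A \uh k \in U_j\}$. Let $F^*_k$ be the longest initial segment of $F_k$, possibly empty, such that $\bigcap_{j \in F^*_k} [U_j] \neq \emptyset$. Let $i(k)$ be the least $i$ such that $X_i$ is in this intersection.

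Suppose that $A \in [U_j]$. For all large $k$, the set $F_k \cap [0,j]$ consists exactly of the $l \leq j$ such that $A \in [U_l]$. These classes have $A$ in common, so $j \in F^*_k$ and $X_{i(k)} \in [U_j]$.
\end{proof}

Define the $Z'$-computable tree
\[
T = \Big\{ \rho \in 2^{<\N} : \bigcap_{k < |\rho|} X_{i(k)}^{\rho(k)} \text{ has an element } x \geq |\rho| \Big\}.
\]
It is infinite, since for each $m$ it contains the string of length $m$ given by $\rho(k) = X_{i(k)}(m)$. If $p$ is a path through $T$, then any finitely many of the sets $X_{i(k)}^{p(k)}$ have an infinite intersection.

Let $S$ be an infinite set on which some path has the constant value $c$, and let $I = \{i(k) : k \in S\}$. We have just seen that $(I,c)$ satisfies (G1), and it satisfies (G2) by Lemma~\ref{lem:imitate}. The set of conditions, the extension relation and the two decision relations are c.e.\ in $S \oplus Z'$. So, by Lemma~\ref{lem:guide}, an exhaustive search with oracle $S \oplus Z'$ produces a decreasing sequence of conditions whose $e$-th term decides $e$ and has a stem with at least $e$ elements. The union $G$ of the stems is an infinite subset of $A^c$, and $(G \oplus Z)' \leq_T S \oplus Z'$.
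\end{proof}

Liu's theorem~\cite{Liu12}, relativized to a set $C$, reads as follows: if $P \geq_T C$ is not of PA degree over $C$, then every set, of whatever complexity, has a solution $S$ such that $S \oplus P$ is not of PA degree over $C$. Apply it with $C = \emptyset'$ and $P = Z'$ to a path through the tree of Theorem~\ref{thm:upper}. This gives the main theorem of~\cite{MPsrt}, whose original proof uses second jump control.

\begin{corollary}[Monin and Patey]
If $Z'$ is not of PA degree over $\emptyset'$, then every $A \leq_T Z'$ has a solution $G$ such that $(G \oplus Z)'$ is not of PA degree over $\emptyset'$.
\end{corollary}

\section{The strength of stable colorings}\label{sec:strong}

We now show that the homogeneous sets in Theorem~\ref{thm:upper} cannot be dispensed with. As in the example opening~\cite[Section 2]{Pnd}, we cut $\N$ into blocks according to the modulus of the halting set. We then copy a different computable set on each block. A solution which disagrees with the $k$-th set after the beginning of the $k$-th block reveals that this block has ended. Below, $\subseteq^*$ denotes inclusion up to a finite set.

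\begin{lemma}\label{lem:switch}
Let $R_0, R_1, \dots$ be uniformly $Z$-computable sets. There is a set $A \leq_T Z'$ such that for every $c < 2$ and every infinite $H \subseteq A^c$, either $Z' \leq_T H \oplus Z$, or $H \subseteq^* R_k^c$ for infinitely many $k$.
\end{lemma}
\begin{proof}
Let $(Z'_s)$ be a $Z$-computable enumeration of $Z'$. Put $m_0 = 0$, and let $m_{k+1}$ be the least $s > m_k$ such that $Z'_s \uh k = Z' \uh k$. Let $A$ agree with $R_k$ on $[m_k, m_{k+1})$ for each $k$.

Suppose that $H \subseteq A^c$ and that $H \smallsetminus R_k^c$ is infinite for all $k \geq k_0$. Put $a_{k_0} = m_{k_0}$, and for $k \geq k_0$ let $a_{k+1}$ be the least $x \geq a_k$ in $H \smallsetminus R_k^c$. This sequence is $H \oplus Z$-computable. The number $a_{k+1}$ is in $A^c \smallsetminus R_k^c$, hence outside $[m_k, m_{k+1})$. So $a_k \geq m_k$ implies $a_{k+1} \geq m_{k+1}$. By induction, $Z' \uh k = Z'_{a_{k+1}} \uh k$ for all $k \geq k_0$, and $Z' \leq_T H \oplus Z$.
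\end{proof}

\begin{theorem}\label{thm:lower}
For every infinite binary tree $T \leq_T Z'$ there is a set $A \leq_T Z'$ such that, for every solution $H$ to $A$, the set $(H \oplus Z)'$ computes an infinite set homogeneous for $T$.
\end{theorem}
\begin{proof}
Let $(T_s)$ be a $Z$-computable approximation to $T$. Among the strings of length at most $s$ all of whose non-empty prefixes are in $T_s$, let $\rho_s$ be the leftmost one of maximal length. For each $m$, we have $|\rho_s| \geq m$ and $\rho_s \uh m \in T$ for all large $s$. Let $A$ be given by Lemma~\ref{lem:switch} for the sets
\[
R_k = \{ s : k < |\rho_s| \text{ and } \rho_s(k) = 1 \}.
\]

Let $H \subseteq A^c$ be infinite. If $Z' \leq_T H \oplus Z$, then $(H \oplus Z)'$ computes $Z''$, hence a path through $T$, hence an infinite homogeneous set. Otherwise $W = \{k : H \subseteq^* R_k^c\}$ is infinite. This set is c.e.\ in $(H \oplus Z)'$, so it has an infinite $(H \oplus Z)'$-computable subset. It remains to see that $W$ is homogeneous for $T$. Given $m$, for every sufficiently large $s \in H$ the string $\rho_s \uh m$ is in $T$ and has value $c$ at each $k \in W \cap [0,m)$. By K\"onig's lemma, some path through $T$ has value $c$ on all of $W$.
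\end{proof}

To deduce Theorem~\ref{thm:high}, we use Flood's theorem that $\rwkl$ produces diagonally non-computable functions~\cite{Flood}, whose proof we include. Fix an effective listing $F_{e,0}, F_{e,1}, \dots$ without repetition of the sets of size $2e+3$. For an infinite set $S$, let $g_S(e)$ be the number $v$ such that $F_{e,v}$ consists of the first $2e+3$ elements of $S$.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Consider the class of all $p \in 2^\N$ which are non-constant on $F_{e,J(e)}$ whenever $J(e)$ is defined. Its complement has measure at most $\sum_e 2^{-2e-2} < 1$, so it is the class of paths through an infinite $\emptyset'$-computable tree $T$. If $S$ is infinite and homogeneous for $T$, then $g_S$ is 2-dnc. The set $A$ given by Theorem~\ref{thm:lower} therefore satisfies the first claim.

Arslanov's completeness criterion (see~\cite{JLSS}), relativized to $\emptyset'$, states that a set which is c.e.\ in and above $\emptyset'$ and computes a 2-dnc function must compute $\emptyset''$. It applies to $H'$ for every solution $H \leq_T \emptyset'$.
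\end{proof}

In particular $A$ has no low solution, which is the theorem of~\cite{DHLS}. One cannot replace ``high'' by ``complete'', because every $\Delta^0_2$ set has an incomplete $\Delta^0_2$ solution~\cite{HJKLS}. Since the characteristic function of $A$ is an instance of $\cns$, we also see that the low${}_2$ non-decreasing subsequences of~\cite{Pnd} cannot in general be made $\Delta^0_2$.

Theorems~\ref{thm:upper} and~\ref{thm:lower} together identify the oracles which suffice for first jump control, and the jumps which occur in $\omega$-models. The \emph{jump ideal} of a Turing ideal $\Ical$ is $\Ical' = \{X : X \leq_T Z' \text{ for some } Z \in \Ical\}$.

\begin{corollary}\label{cor:ideals}\
\begin{enumerate}
\item[(a)] A set $P \geq_T \emptyset'$ computes the jump of a solution to each $\Delta^0_2$ set if and only if it computes an infinite homogeneous set for each infinite $\Delta^0_2$ binary tree.
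\item[(b)] A countable Turing ideal $\Jcal$ is the jump ideal of an $\omega$-model of $\srt$ if and only if $\emptyset' \in \Jcal$ and $\Jcal$ is an $\omega$-model of $\rwkl$.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (a) is immediate from the two theorems, and the forward direction of (b) from Theorem~\ref{thm:lower}. For the converse, we build $\emptyset = Z_0 \leq_T Z_1 \leq_T \cdots$ with $Z_s' \in \Jcal$, using steps of two kinds. Given $A \leq_T Z_s'$, the tree of Theorem~\ref{thm:upper} has an infinite homogeneous set in $\Jcal$, so we may take $Z_{s+1} = G \oplus Z_s$ for a solution $G$ to $A$. Given $X \in \Jcal$, Friedberg's jump inversion relative to $Z_s$ provides $Z_{s+1} \geq_T Z_s$ with $Z_{s+1}' \equiv_T X \oplus Z_s'$. Treat every such $A$ and $X$ at some step. The ideal generated by the sets $Z_s$ is then a model of $\srt$ with jump ideal $\Jcal$.
\end{proof}

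\section{Avoiding diagonally non-computable functions}\label{sec:dnc}

By Theorem~\ref{thm:high}, the jump ideal of any $\omega$-model of $\srt$ contains a 2-dnc function. To keep these functions out of the model itself, we arrange that they all grow too fast. Call a set $Z$ \emph{good} if no $Z'$-computable 2-dnc function is bounded by a $Z$-computable function. The empty set is good, any set computable from a good set is good, and a good set computes no 2-dnc function. To make $G \oplus Z$ good, we must satisfy the following requirement for all Turing functionals $\Phi$ and $\Gamma$.
\begin{quote}
$\Rcal_{\Phi,\Gamma}$: If $\Phi^{G \oplus Z}$ is total, then $\Gamma^{(G \oplus Z)'}$ is not a 2-dnc function bounded by $\Phi^{G \oplus Z}$.
\end{quote}
We begin with $\wkl$, by combining the proofs of the low and hyperimmune-free basis theorems~\cite{JSo}.

\begin{theorem}\label{thm:wkl}
If $Z$ is good, then every non-empty $\Pi^{0,Z}_1$ subclass of $2^\N$ has a member $G$ such that $G \oplus Z$ is good.
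\end{theorem}
\begin{proof}
By compactness, it suffices to show that each non-empty $\Pi^{0,Z}_1$ class $\Pcal$ has a non-empty $\Pi^{0,Z}_1$ subclass whose members all satisfy a given $\Rcal_{\Phi,\Gamma}$. If $\{G \in \Pcal : \Phi^{G \oplus Z}(n){\uparrow}\}$ is non-empty for some $n$, take this class. Otherwise, by compactness, there is a $Z$-computable function $h$ bounding $\Phi^{G \oplus Z}$ for all $G \in \Pcal$.

The class $\{G : \Gamma^{(G \oplus Z)'}(n)\halts = v\}$ is $\Sigma^{0,Z}_2$ uniformly in $n$ and $v$. Write it as $\bigcup_t \Pcal_{n,v,t}$, where the $\Pcal_{n,v,t}$ are uniformly $\Pi^{0,Z}_1$. Given $n$, search with oracle $Z'$ for $v \leq h(n)$ and $t$ such that $\Pcal \cap \Pcal_{n,v,t} \neq \emptyset$. If the search fails for some $n$, then all members of $\Pcal$ already satisfy the requirement. Otherwise $n \mapsto v$ is a $Z'$-computable function bounded by $h$, so it is not 2-dnc. Take $n$ such that the value $v$ found is $J(n)$, and pass to $\Pcal \cap \Pcal_{n,v,t}$.
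\end{proof}

Given a set $P$, a non-decreasing function $b : \N \to \N$ is \emph{$P$-fast} if there are a $P$-computable 2-dnc function $g$ and a computable increasing function $u$ such that $g \leq u \circ b \circ u$. We need two properties of this notion.
\begin{enumerate}
\item[(F1)] The pointwise minimum of finitely many $P$-fast functions is $P$-fast. Indeed, take the minimum of the corresponding functions $g$, which is 2-dnc, and the maximum of the functions $u$.
\item[(F2)] If $b$ is non-decreasing, $w$ is computable and increasing, and $w \circ b \circ w$ is $P$-fast, then so is $b$. Indeed, replace $u$ by $\max(u \circ w, w \circ u)$.
\end{enumerate}

The next theorem supplies the homogeneous set. Its proof is an adaptation of Liu's forcing with $\Pi^0_1$ classes of partitions~\cite{Liu12,Liu15}. In particular, Case~1 of Lemma~\ref{lem:cross} is a form of his cross operation.

\begin{theorem}\label{thm:liu}
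Let $T \leq_T P$ be an infinite binary tree. Let $E_0 \supseteq E_1 \supseteq \cdots$ be non-empty sets with $\min E_k \geq k$, each of them c.e.\ in $P$, not necessarily uniformly. Then there is a set $S$ which is homogeneous for $T$, meets every $E_k$, and is such that every $P$-computable $(S \oplus P)$-fast function is $P$-fast.
\end{theorem}
\begin{proof}
By (F2), the last property follows from the countably many requirements
\begin{quote}
$\Scal_{b,\Gamma}$: $\Gamma^{S \oplus P}$ is not a 2-dnc function bounded by $b$,
\end{quote}
where $b$ is $P$-computable, non-decreasing and not $P$-fast.

A \emph{part} is a pair $(\sigma, \Ccal)$, where $\Ccal$ is a $\Pi^{0,P}_1$ class of sets having $\sigma$ as an initial segment, such that $\sigma \prec V \subseteq W \in \Ccal$ implies $V \in \Ccal$. A part $(\tau, \Dcal)$ \emph{refines} $(\sigma, \Ccal)$ if $\tau \succeq \sigma$ and $\Dcal \subseteq \Ccal$. A part \emph{meets} a requirement if every member of its class satisfies it.

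A \emph{$k$-witness} for a finite sequence of parts $(\sigma_i, \Ccal_i)_{i<m}$ is a tuple $(W_i)_{i<m}$ with $W_i \in \Ccal_i$ and $E_k \subseteq \bigcup_i W_i$. It is then an $l$-witness for all $l \geq k$. A \emph{system} is a finite sequence of parts, repetitions allowed, which has a $k$-witness for some $k$. A system has at least one part, and its classes are non-empty. An \emph{extension} of a system is a system in which each part is assigned a parent in the old system, and refines that parent.

We start with the two parts $(\epsilon, \Ccal_c)$, $c < 2$, where $\epsilon$ is the empty string and $\Ccal_c$ is the class of sets on which some path through $T$ has the constant value $c$. These classes are $\Pi^{0,P}_1$ by compactness, and the two sides of any path form a $0$-witness.

\begin{lemma}\label{lem:meet}
For every $l$, every system has an extension all of whose stems intersect $E_l$.
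\end{lemma}
\begin{proof}
Take a $k$-witness $(W_i)$ with $k \geq l$. Delete the parts for which $W_i \cap E_k = \emptyset$. In each remaining part, lengthen the stem to an initial segment $\tau$ of $W_i$ which intersects $E_k$, and restrict the class to the sets beginning with $\tau$. The remaining sets $W_i$ still form a $k$-witness.
\end{proof}

\begin{lemma}\label{lem:cross}
For every requirement $\Scal_{b,\Gamma}$, every system has an extension all of whose parts meet it.
\end{lemma}
\begin{proof}
We argue by induction on the number $r$ of parts which do not meet the requirement. Let the system be $(\sigma_i, \Ccal_i)_{i<m}$, and assume that $r \geq 1$ and that these are the parts with $i < r$. Fix $k$ such that there is a $k$-witness. Since $E_k$ is c.e.\ in $P$, the $k$-witnesses form a $\Pi^{0,P}_1$ class.

For $\vec e \in \N^r$, let $V(\vec e) = \prod_{i<r} [0, b(e_i)]$. For $\vec v \in V(\vec e)$, let $\Wcal(\vec e, \vec v)$ be the class of $k$-witnesses $(W_i)_{i<m}$ such that for each $i < r$, no $W_i$-extension $\tau$ of $\sigma_i$ satisfies $\Gamma^{\tau \oplus P}(e_i)\halts = v_i$. These classes are uniformly $\Pi^{0,P}_1$.

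\smallskip
Case 1: for some $\vec e$, the class $\Wcal(\vec e, \vec v)$ is non-empty for all $\vec v \in V(\vec e)$. Choose a member $(W_{i,\vec v})_{i<m}$ of each. For $i < r$, let $\Dcal_i$ be the class of $W \in \Ccal_i$ such that no $W$-extension $\tau$ of $\sigma_i$ satisfies $\Gamma^{\tau \oplus P}(e_i)\halts \leq b(e_i)$. Then $(\sigma_i, \Dcal_i)$ is a part which meets the requirement. Call $K \subseteq V(\vec e)$ \emph{$i$-full} if its $i$-th projection is all of $[0, b(e_i)]$. In that case $\bigcap_{\vec v \in K} W_{i,\vec v} \in \Dcal_i$. The new system consists of
\begin{itemize}
\item a copy of $(\sigma_i, \Dcal_i)$ for each $i < r$ and each $i$-full $K$, to which we attach the set $\bigcap_{\vec v \in K} W_{i,\vec v}$;
\item a copy of $(\sigma_i, \Ccal_i)$ for each $i \geq r$ and each $\vec v \in V(\vec e)$, to which we attach the set $W_{i,\vec v}$.
\end{itemize}
We check that the attached sets cover $E_k$. Let $x \in E_k$ be outside all the sets of the second kind. Then the sets $K_i = \{\vec v : x \in W_{i,\vec v}\}$, for $i < r$, cover $V(\vec e)$. If no $K_i$ were $i$-full, we could choose for each $i$ some $v_i \leq b(e_i)$ outside the $i$-th projection of $K_i$, and the tuple $\vec v$ would be in none of them. So some $K_i$ is $i$-full, and $x$ is in the set attached to it.

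\smallskip
Case 2: for every $\vec e$, there is $\vec v \in V(\vec e)$ with $\Wcal(\vec e, \vec v) = \emptyset$. By compactness, such a tuple $\vec v(\vec e)$ can be found $P$-computably. Fix a computable bijection $\langle \cdot \rangle : \N^r \to \N$, and computable functions $\pi_0, \dots, \pi_{r-1}$ such that $J(n) = \langle \vec v \rangle$ implies $J(\pi_i(n)) = v_i$. Put
\[
g(n) = \big\langle \vec v(\pi_0(n), \dots, \pi_{r-1}(n)) \big\rangle .
\]
Let $u$ be a computable increasing function which bounds every $\pi_i$ and satisfies $\langle \vec v \rangle \leq u(\max_i v_i)$ for all $\vec v$. Then $g \leq u \circ b \circ u$. As $b$ is not $P$-fast, $g(n) = J(n)$ for some $n$. Put $e_i = \pi_i(n)$ and $\vec v = \vec v(\vec e)$, so that $v_i = J(e_i)$ for every $i < r$.

Take any $k$-witness $(W_i)$. It is not in $\Wcal(\vec e, \vec v)$, so there are $i < r$ and a $W_i$-extension $\tau$ of $\sigma_i$ with $\Gamma^{\tau \oplus P}(e_i)\halts = J(e_i)$. Replace the $i$-th part by $(\tau, \{W \in \Ccal_i : \tau \prec W\})$, which meets the requirement. Overwriting the beginning of $W_i$ by $\tau$ gives a member of the new class, and yields a $\max(k, |\tau|)$-witness. We have obtained an extension with a smaller value of $r$, and the induction hypothesis applies.
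\end{proof}

Build a sequence of systems, each extending the previous one, by applying Lemma~\ref{lem:meet} to every $l$ and Lemma~\ref{lem:cross} to every requirement. By K\"onig's lemma, we can select a part $(\sigma_s, \Ccal_s)$ in the $s$-th system so that each one is the parent of the next. The set $S = \bigcup_s \sigma_s$ meets every $E_l$, so the stems have unbounded length. The closed class $\Ccal_s$ contains sets beginning with $\sigma_t$ for every $t \geq s$, hence it contains $S$. So $S$ is homogeneous for $T$ and satisfies every requirement.
\end{proof}

We now return to the forcing of Section~\ref{sec:weak}. The difficulty is that $A^c$ may be so sparse that its subsets compute fast functions. We choose the imitations of $A$ so that all such computations are forced to diverge.

\begin{theorem}\label{thm:good}
If $Z$ is good, then every $A \leq_T Z'$ has a solution $G$ such that $G \oplus Z$ is good.
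\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:wkl} to a non-empty $\Pi^{0,Z}_1$ class of sets of PA degree over $Z$. This gives a good Scott code $M = \bigoplus_i X_i$ over $Z$. Put $P = M'$, and note that $A \leq_T P$.

A \emph{test} is a tuple $\theta = (c, \sigma, Y, \Phi)$, where $c < 2$, $\sigma$ is a string, $Y \in \Mcal$ and $\Phi$ is a Turing functional. Given a set $B$, let $b^B_\theta(n)$ be the least length of a $(B^c \cap Y)$-extension $\tau$ of $\sigma$ such that $\Phi^{\tau \oplus Z}(m)\halts$ for all $m \leq n$. If there is no such $\tau$, let $b^B_\theta(n) = \infty$. We say that $B$ \emph{kills} $\theta$ if $b^B_\theta(n) = \infty$ for some $n$. If $A$ does not kill $\theta$, then $b^A_\theta$ is a non-decreasing $P$-computable function. Call $\theta$ \emph{dangerous} if $A$ does not kill it and $b^A_\theta$ is $P$-fast.

\begin{lemma}\label{lem:kill}
Let $\Qcal$ be an $\Mcal$-closed class containing $A$, and let $\Theta$ be a finite set of dangerous tests. Then some $B \in \Qcal \cap \Mcal$ kills every test in $\Theta$.
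\end{lemma}
\begin{proof}
We may assume that $\Theta \neq \emptyset$. For each $n$, the class
\[
\{B \in \Qcal : b^B_\theta(n) = \infty \text{ for all } \theta \in \Theta\}
\]
is $\Mcal$-closed, so we are done if one of these classes is non-empty. Suppose that they are all empty. The relation $b^B_\theta(n) \leq t$ depends only on $B \uh t$ and is $M$-decidable. So by compactness, $M$ computes a function $h$ such that $\min_{\theta \in \Theta} b^B_\theta \leq h$ for all $B \in \Qcal$, and in particular for $B = A$. By (F1), $\min_{\theta \in \Theta} b^A_\theta$ is $P$-fast. Hence some $M'$-computable 2-dnc function is bounded by $u \circ h \circ u$ for a computable $u$. This is impossible, since $M$ is good.
\end{proof}

List the $\Mcal$-closed classes containing $A$, and list the dangerous tests. The lists need not be effective, and the second may be finite. Let $E_k$ be the set of all $i \geq k$ such that $X_i$ belongs to the classes, and kills the tests, which occur before position $k$ in these lists. By Lemma~\ref{lem:kill}, and because each member of $\Mcal$ has infinitely many indices, $E_k$ is non-empty. Each $E_k$ is $\Sigma^0_2$ in $M$, hence c.e.\ in $P$. Apply Theorem~\ref{thm:liu} to these sets and to the infinite $P$-computable tree
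\[
T = \Big\{ \rho : \bigcap_{i < |\rho|} X_i^{\rho(i)} \text{ has an element } x \geq |\rho| \Big\}.
\]
We get a set $S$ on which some path has a constant value $c$. As $S$ meets every $E_k$, the pair $(S,c)$ is a guide for $A$, and every dangerous test is killed by some $X_i$ with $i \in S$.

We build a decreasing sequence of conditions for this guide, with no effectiveness constraint, and let $G$ be the union of the stems. By Lemma~\ref{lem:guide}, we ensure that $G$ is infinite and that every $e$ is decided. In between, we devote one step to each $\Rcal_{\Phi,\Gamma}$. Let $(\sigma, D)$ be the condition at the beginning of this step, and let $\theta = (c, \sigma, Y_D, \Phi)$.

\smallskip
Case 1: $A$ kills $\theta$. All long initial segments of $G$ will be $(A^c \cap Y_D)$-extensions of $\sigma$, so $\Phi^{G \oplus Z}$ will be partial. We do nothing.

\smallskip
Case 2: $\theta$ is dangerous. Choose $i \in S$ such that $X_i$ kills $\theta$, and pass to $(\sigma, D \cup \{i\})$. All long initial segments of $G$ will be $(X_i^c \cap Y_D)$-extensions of $\sigma$, so again $\Phi^{G \oplus Z}$ will be partial.

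\smallskip
Case 3: $b = b^A_\theta$ is finite everywhere and is not $P$-fast. By the choice of $S$, it is not $(S \oplus P)$-fast. For each $n$, find $P$-computably an $(A^c \cap Y_D)$-extension $\tau_n$ of $\sigma$ of length $b(n)$ with $\Phi^{\tau_n \oplus Z}(n)\halts$. By our convention, the output is at most $b(n)$. Then search with oracle $S \oplus P$ for an extension $q_n$ of $(\tau_n, D)$ and a string $\eta_n$ such that
\[
q_n \text{ decides every } e < |\eta_n| \text{ according to } \eta_n(e), \qquad \text{and} \qquad \Gamma^{\eta_n}(n)\halts \leq b(n).
\]
If the search always succeeds, then $n \mapsto \Gamma^{\eta_n}(n)$ is an $S \oplus P$-computable function bounded by $b$, so it agrees with $J$ at some $n$. We pass to $q_n$, which ensures that $\Gamma^{(G \oplus Z)'}(n) = J(n)$.

If the search fails for some $n$, we pass to $(\tau_n, D)$. Suppose that the requirement is false in the end. Then $\Gamma^{\eta}(n)\halts \leq \Phi^{G \oplus Z}(n) \leq b(n)$ for some $\eta \prec (G \oplus Z)'$. Some later condition in our sequence decides every $e < |\eta|$, necessarily according to $\eta$. So the search would have succeeded, a contradiction.

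\smallskip
All the requirements are satisfied, and $G \oplus Z$ is good.
\end{proof}

Recall that $\rrt$ states that every coloring of $[\N]^2$ which uses each color at most twice is injective on $[R]^2$ for some infinite set $R$, called a \emph{rainbow}. Miller proved that rainbows for a suitable computable coloring compute 2-dnc functions (see~\cite{Prainbow}). We recall the argument, which goes back to Csima and Mileti~\cite{CM}.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Iterating Theorems~\ref{thm:wkl} and~\ref{thm:good} from the empty set gives an $\omega$-model of $\srt \wedge \wkl$ all of whose members are good. It contains no 2-dnc function.

Let $j(e,s)$ be a total computable function which converges to $J(e)$ whenever $J(e)$ is defined. For each $s$, consider $e = 0, \dots, s-1$ in turn. If $F_{e,j(e,s)} \subseteq [0,s)$, choose two elements $x, y$ of this set which have not yet been chosen for this $s$, and give the same color to $\{x,s\}$ and $\{y,s\}$. Make no other two pairs share a color. This defines a computable instance of $\rrt$. If $R$ is infinite and $g_R(e) = J(e)$, then for large $s \in R$ there are distinct $x, y \in R$ such that $\{x,s\}$ and $\{y,s\}$ have the same color. So $g_R$ is 2-dnc for every rainbow $R$, and the model contains no rainbow for this instance.
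\end{proof}

The Erd\H{o}s--Moser theorem and the thin set theorem for pairs both imply $\rrt$ (see~\cite{Prainbow}), so they also fail in this model. So does $\coh$, since the jump of a good set computes no $\{0,1\}$-valued 2-dnc function.

\section{Iterated jumps}\label{sec:iter}

It remains to prove Theorem~\ref{thm:main} for $n > 1$. We replace the class of infinite sets by other partition regular classes. This device comes from the work of Monin and Patey~\cite{MPhigh,MPhyp} on the control of iterated jumps, and Lemma~\ref{lem:step} is based on their cohesive and minimal largeness classes.

A class is \emph{$Z$-positive} if it consists of all supersets of the members of a $Z$-c.e.\ family of finite sets. An index for the family is an \emph{index} for the class. A class $\Lcal$ is \emph{$Z$-large} if
\begin{enumerate}
\item[(L1)] $\Lcal = \bigcap_l \Ucal_l$, where the $\Ucal_l$ are $Z$-positive classes with a $Z'$-computable sequence of indices;
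\item[(L2)] $\Lcal$ is non-empty, its members are infinite, and whenever $H_0 \cup H_1 \in \Lcal$, one of $H_0$, $H_1$ is in $\Lcal$.
\end{enumerate}
The class of infinite sets is $Z$-large. By (L2), a $Z$-large class is closed under the removal of finitely many elements from a set.

Let $\Lcal$ be as above, let $M$ be a Scott code over $Z$ with $M' \equiv_T Z'$, and let $k \mapsto i(k)$ be $Z'$-computable. Put
\[
T(\Lcal, i) = \Big\{ \rho : \bigcap_{k < |\rho|} X_{i(k)}^{\rho(k)} \in \Ucal_l \text{ for all } l < |\rho| \Big\}.
\]
This is a tree, since the $\Ucal_l$ are closed under supersets. It is $Z'$-computable by (L1) and infinite by (L2). If $p$ is a path, then the intersection of finitely many sets $X_{i(k)}^{p(k)}$ is always in $\Lcal$.

\begin{lemma}\label{lem:base}
Let $\Lcal$ be $Z$-large. Theorem~\ref{thm:upper} remains true with the additional conclusion $G \in \Lcal$.
\end{lemma}
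\begin{proof}
Use the tree $T(\Lcal, i)$, where $i$ is given by Lemma~\ref{lem:imitate}. An infinite homogeneous set $S$ gives a guide $(I,c)$ as before, and now every $Y_D$ is in $\Lcal$. Given a condition $(\sigma, D)$ and a number $l$, the class
\[
\{B : B^c \cap Y_D \cap [|\sigma|, \infty) \notin \Ucal_l\}
\]
is $\Mcal$-closed and contains no $X_j$ with $j \in I$. By (G2) it does not contain $A$, so some extension of $(\sigma, D)$ has its stem in $\Ucal_l$. Such an extension can be found with oracle $S \oplus Z'$. Insert one such step for each $l$ in the construction of $G$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\Lcal$ be $Z$-large. There are a set $P \geq_T Z'$ with $P' \equiv_T Z''$ and a $P$-large class $\Lcal^*$ such that every $H \in \Lcal^*$ has a subset $G \in \Lcal$ with $(G \oplus Z)' \leq_T H \oplus P$.
\end{lemma}
\begin{proof}
By the low basis theorem relative to $Z'$, there is a path $p$ through $T(\Lcal, \mathrm{id})$ such that $P = p \oplus Z'$ satisfies $P' \equiv_T Z''$. Put $N_m = \bigcap_{i<m} X_i^{p(i)}$. These sets form a decreasing sequence in $\Lcal \cap \Mcal$, and each member of $\Mcal$ either contains, or is disjoint from, all but finitely many of them. Let $\mathfrak F$ be the family of all classes which are positive relative to some member of $\Mcal$ and contain every $N_m$. Let $\Lcal^* = \bigcap \mathfrak F$.

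The statement ``the $X_i$-positive class with index $e$ contains every $N_m$'' is $\Pi^0_1$ in $P$, uniformly in $i$ and $e$. So $\Lcal^*$ satisfies (L1) relative to $P$. It contains $\N$. Its members are infinite, because for each $r$ the class of sets with at least $r$ elements is in $\mathfrak F$.

Now suppose that $H_0 \notin \Vcal_0$ and $H_1 \notin \Vcal_1$, with $\Vcal_0, \Vcal_1 \in \mathfrak F$. Let $\Vcal$ be the class of all $X$ such that whenever $X = B_0 \cup B_1$, we have $B_0 \in \Vcal_0$ or $B_1 \in \Vcal_1$. By compactness, $\Vcal$ is positive relative to a member of $\Mcal$. If some $N_m$ were not in $\Vcal$, we could write $N_m = B_0 \cup B_1$ with $B_j \in \Mcal \smallsetminus \Vcal_j$, as $\Mcal$ is a Scott ideal. One of the $B_j$ would then contain some $N_{m'}$, although $N_{m'} \in \Vcal_j$. Hence $\Vcal \in \mathfrak F$, and $H_0 \cup H_1 \notin \Vcal$. This proves (L2).

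Let $H \in \Lcal^*$. We build $G$ with conditions $(\sigma, m)$, where $\sigma \subseteq H$. Extension and decision are defined as in Section~\ref{sec:weak}, with $N_m$ in place of $Y_D$ and with $m$ allowed to increase. Given $(\sigma, m)$ and $e$, consider the $(N_m \oplus Z)$-positive class of all $X$ such that some $(X \cap N_m)$-extension $\tau$ of $\sigma$ satisfies $\Phi_e^{\tau \oplus Z}(e)\halts$. If it contains $H$, then some extension decides $e$ positively. If not, it is outside $\mathfrak F$, so it omits $N_{m'}$ for some $m' \geq m$, and $(\sigma, m')$ decides $e$ negatively. Given $l$, the class $\{X : X \cap N_m \cap [|\sigma|, \infty) \in \Ucal_l\}$ is in $\mathfrak F$ and hence contains $H$, so some extension has its stem in $\Ucal_l$. All these extensions can be found by searching with oracle $H \oplus P$. Treating every $e$ and every $l$ in turn yields $G$.
\end{proof}

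\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove (a) by induction on $n$, for all $Z$ simultaneously, with the additional conclusion that $G$ lies in a prescribed $Z$-large class $\Lcal$. The case $n = 1$ is Lemma~\ref{lem:base}. For the step from $n$ to $n+1$, let $P$ and $\Lcal^*$ be given by Lemma~\ref{lem:step}, so that $P^{(n)} \equiv_T Z^{(n+1)}$. Given $A \leq_T Z^{(n+1)}$, let $T$ be provided by the induction hypothesis for $P$ and $\Lcal^*$. For each infinite homogeneous set $S$, there is a solution $H \in \Lcal^*$ with $(H \oplus P)^{(n)} \leq_T S \oplus P^{(n)}$. Its subset $G \in \Lcal$ given by Lemma~\ref{lem:step} is a solution, and
\[
(G \oplus Z)^{(n+1)} \leq_T (H \oplus P)^{(n)} \leq_T S \oplus Z^{(n+1)}.
\]
For (b), apply Theorem~\ref{thm:lower} to $Z^{(n-1)}$, and note that $(H \oplus Z^{(n-1)})' \leq_T (H \oplus Z)^{(n)}$.
\end{proof}

Liu's theorem and the tree used for Theorem~\ref{thm:high}, both relativized to $\emptyset^{(n)}$, now give the following.

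\begin{corollary}
Let $n \geq 1$. Every $\Delta^0_{n+1}$ set has a solution whose $n$-th jump is not of PA degree over $\emptyset^{(n)}$. For some $\Delta^0_{n+1}$ set, the $n$-th jump of every solution computes a diagonally non-computable function relative to $\emptyset^{(n)}$.
\end{corollary}

\section{Summary and open questions}

The table below compares the $\omega$-models of $\rt$ with those of $\srt$. The column for $\rt$ follows from~\cite{CJS,JSt}, from jump inversion as in Corollary~\ref{cor:ideals}, and from the implication $\rt \to \rrt$ (see~\cite{CM}). The column for $\srt$ is given by Corollary~\ref{cor:ideals} and Theorems~\ref{thm:high} and~\ref{thm:model}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & $\rt$ & $\srt$ \\ \hline
Countable jump ideals: those containing $\emptyset'$ and satisfying & $\wkl$ & $\rwkl$ \\
Every jump ideal contains a 2-dnc function & yes & yes \\
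Every $\omega$-model contains a 2-dnc function & yes & no
\end{tabular}
\end{center}

Theorem~\ref{thm:model} keeps out of an $\omega$-model of $\srt$ the homogeneous sets of any coloring whose infinite homogeneous sets all compute 2-dnc functions. We do not know whether the absence of a $\Delta^0_2$ homogeneous set is already sufficient.

\begin{question}
Let $f : [\N]^2 \to 2$ be computable, with no infinite $\Delta^0_2$ homogeneous set. Is there an $\omega$-model of $\srt$ with no infinite homogeneous set for $f$?
\end{question}

All our results concern $\omega$-models. The model of Chong, Slaman and Yang~\cite{CSY} satisfies $\srt$ and has only low sets, so the proof of Theorem~\ref{thm:high} cannot be carried out in $\rca + \srt$.

\begin{question}
What is the exact amount of induction needed to prove Theorems~\ref{thm:upper} and~\ref{thm:lower}?
\end{question}

\end{document}
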